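\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\veca}{\boldsymbol{a}}
\newcommand{\vecb}{\boldsymbol{b}}
\newcommand{\vece}{\boldsymbol{e}}
\newcommand{\vecr}{\boldsymbol{r}}
\newcommand{\vecu}{\boldsymbol{u}}
\newcommand{\vecv}{\boldsymbol{v}}
\newcommand{\vecw}{\boldsymbol{w}}
\newcommand{\vecx}{\boldsymbol{x}}
\newcommand{\vecy}{\boldsymbol{y}}
\newcommand{\vecz}{\boldsymbol{z}}
\newcommand{\bn}{\mathbf{0}}
\newcommand{\scrD}{\mathcal{D}}
\newcommand{\col}{\::\:}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\SL}{SL}

\title{On the tail of the distribution of Frobenius numbers}
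\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marklof has shown that the suitably normalized Frobenius number of $d$ large
random integers has a limit distribution, and Str\"ombergsson has found an
asymptotic formula for the tail of this distribution, with an error term of the
exact order of magnitude. We give a short proof of Str\"ombergsson's theorem,
including the sharpness of the error term. It combines one elementary lemma on
the dual lattice with the mean value formulas of Siegel and Rogers, and uses
neither coordinates nor fundamental domains for the space of lattices. From the
same lemma we deduce the uniform bound on the proportion of large Frobenius
numbers which was conjectured in Str\"ombergsson's paper.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq3$, and let $\widehat\N^d$ consist of all $d$-tuples
$\veca=(a_1,\ldots,a_d)$ of positive integers with $\gcd(a_1,\ldots,a_d)=1$.
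The Frobenius number $g(\veca)$ is the greatest integer outside
$\Z_{\geq0}a_1+\ldots+\Z_{\geq0}a_d$. As is customary, we work with
\begin{align}
f(\veca)=g(\veca)+a_1+\ldots+a_d,
\end{align}
the greatest integer outside $\Z_{>0}a_1+\ldots+\Z_{>0}a_d$. Fix a bounded set
$\scrD\subset\R_{\geq0}^d$ with nonempty interior, and whenever
$\widehat\N^d\cap T\scrD\neq\emptyset$ put
\begin{align}
P_d(T,R)=\frac1{\#(\widehat\N^d\cap T\scrD)}
\#\Bigl\{\veca\in\widehat\N^d\cap T\scrD\col
\frac{f(\veca)}{(a_1\cdots a_d)^{1/(d-1)}}>R\Bigr\}.
\end{align}

The limit of $P_d(T,R)$ as $T\to\infty$ was determined by Marklof; for $d=3$ see
also Bourgain and Sinai \cite{BS} and Ustinov \cite{U}. To state the result,
write $n=d-1$, let $X_n$ be the space of lattices of covolume one in $\R^n$ with
its $\SL(n,\R)$-invariant probability measure $\mu_n$, and let
\begin{align}
\Delta=\bigl\{\vecx\in\R_{\geq0}^n\col x_1+\ldots+x_n\leq1\bigr\}.
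\end{align}

\begin{thm}[Marklof {\cite[Thms.\ 1, 2]{M}}]\label{MARKLOFTHM}
If the boundary of $\scrD$ is a Lebesgue null set, then for each $R>0$ the
proportion $P_d(T,R)$ converges, as $T\to\infty$, to
\begin{align}\label{PSIDEF}
\Psi_d(R)=\mu_n\bigl(\bigl\{L\in X_n\col R\Delta+L\neq\R^n\bigr\}\bigr).
\end{align}
\end{thm}

The condition in \eqref{PSIDEF} says that the covering radius of $\Delta$ with
respect to $L$ exceeds $R$. Li \cite[Thm.\ 1.2]{Li} proved
$\Psi_d(R)\ll_d R^{-(d-1)}$, and Marklof observed that this is the true order of
magnitude (cf.\ \cite[Sec.\ 1]{Li}, and also \cite[App.\ B]{ORW}). Our main
object is to give a short proof of the following much more precise result.

\begin{thm}[Str\"ombergsson {\cite[Thm.\ 2]{S}}]\label{MAINTHM}
For every $d\geq3$ we have, as $R\to\infty$,
\begin{align}\label{MAINRES1}
\Psi_d(R)=\frac d{2\zeta(d-1)}R^{-(d-1)}+O_d\bigl(R^{-d-\frac1{d-2}}\bigr).
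\end{align}
Moreover, there is $c=c(d)>0$ such that, once $R$ is large enough,
\begin{align}\label{MAINRES2}
\Psi_d(R)>\frac d{2\zeta(d-1)}R^{-(d-1)}+cR^{-d-\frac1{d-2}}.
\end{align}
\end{thm}

The proof in \cite{S}, which is the only one known to us, is an integration over
the cusp of $X_n$. It requires Iwasawa coordinates and Siegel sets in dimensions
$n$ and $n-1$, a recursive formula for Haar measure and further estimates from
\cite{S2}, an approximate fundamental domain with an error bound from
\cite{MS2}, and a study of the hyperplane sections of $\Delta$.

None of these appears in our proof, which is given in Section \ref{MAINSEC}.
Let $\ell(\vecv)$ be the width of a convex body $K$ along $\vecv$. If the dual
lattice $L^*$ contains some $\vecv\neq\bn$ with $\ell(\vecv)<1$, then
$K+L\neq\R^n$. In the other direction, we show in Lemma \ref{KEYLEM} that
$K+L\neq\R^n$ forces
\begin{align*}
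(\ell(\vecv)-1)\,\ell(\vecw)<4^n
\end{align*}
for two linearly independent $\vecv,\vecw\in L^*$. Thus either $\ell(\vecv)$ is
at most slightly larger than $1$, or $L^*$ has a second fairly short vector.
Siegel's mean value formula handles the first case, and Rogers' formula for
pairs handles the second. Starting from \eqref{PSIDEF}, these two classical
identities are the only results on random lattices that we quote.

The closest predecessor of this argument is Li's proof of his upper bound, which
passes to $L^*$ through inequalities of Kannan and Lov\'asz \cite{KL}. That proof
keeps track of one dual vector only, and loses a constant factor. The geometric
explanation of Theorem \ref{MAINTHM} remains the one found in \cite{S}: the main
term comes from simplices lying between two adjacent lattice hyperplanes, and
the surplus in \eqref{MAINRES2} from the small volume of $\Delta$ near a vertex.

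\vspace{5pt}

We next turn to bounds which are uniform in $T$. Improving on Aliev and Henk
\cite{AH} and Aliev, Henk and Hinrichs \cite{AHH}, and relying as they do on
Schmidt's work \cite{Sch98} on sublattices of $\Z^d$, Str\"ombergsson
\cite[Cor.\ 1]{S} obtained
$P_d(T,R)\ll_{d,\scrD}R^{-(d-1)/2}(\log(R+2))^{(d-3)/2}$. He conjectured that the
right hand side can be replaced by $R^{-(d-1)}$, and proved that bound with
$(a_1\cdots a_d)^{1/(d-1)}$ replaced by a certain normalizing factor
$s(\veca)\gg_d(a_1\cdots a_d)^{1/(d-1)}$ (\cite[Thm.\ 3]{S}). In Section
\ref{UNIFSEC} we prove the conjecture, and hence both of these bounds, by
Lemma \ref{KEYLEM} and a direct count.

\begin{thm}\label{UNIFTHM}
For all $R>0$ and all $T>0$ such that $\widehat\N^d\cap T\scrD\neq\emptyset$,
\begin{align}
P_d(T,R)\ll_{d,\scrD}R^{-(d-1)}.
\end{align}
\end{thm}

Applying dominated convergence to $k\int_0^\infty R^{k-1}P_d(T,R)\,dR$, we obtain
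the following. In \cite[Cor.\ 2]{S} it was shown when $k\leq\frac12d-1$ or
$\overline\scrD\subset\R_{>0}^d$.

\begin{cor}
If the boundary of $\scrD$ is a Lebesgue null set, then for $k=1,\ldots,d-2$ the
$k$th moment of $(a_1\cdots a_d)^{-1/(d-1)}f(\veca)$ over
$\widehat\N^d\cap T\scrD$ converges to $k\int_0^\infty R^{k-1}\Psi_d(R)\,dR$ as
$T\to\infty$.
\end{cor}

The dimension is fixed throughout this note. The behavior of $\Psi_d$ as
$d\to\infty$ is also studied in \cite{S}; for a stronger result in that
direction see Ordentlich, Regev and Weiss \cite{ORW}.

\section{The tail of $\Psi_d(R)$}\label{MAINSEC}

This section contains the proof of Theorem \ref{MAINTHM}. All implied constants
depend only on $n=d-1\geq2$.

\subsection{Preliminaries}

Let $K\subset\R^n$ be a convex body, viz.\ a compact convex set with nonempty
interior. Set
\begin{align}
\ell(\vecv)=\max_{\vecu\in K-K}\vecv\cdot\vecu,\qquad
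V=\vol\bigl(\{\vecv\in\R^n\col\ell(\vecv)\leq1\}\bigr).
\end{align}
Thus $\ell(\vecv)$ is the length of the interval $\vecv\cdot K$. The function
$\ell$ is a norm, and $K-K$ is the unit ball of the dual norm. We will estimate
\begin{align}
p(K)=\mu_n\bigl(\bigl\{L\in X_n\col K+L\neq\R^n\bigr\}\bigr),
\end{align}
and specialize to $K=R\Delta$ in Section \ref{CONSTSEC}.

Write $L^*=\{\vecv\in\R^n\col\vecv\cdot L\subset\Z\}$. The map $L\mapsto L^*$
preserves $\mu_n$, by uniqueness of the invariant probability measure. Hence the
formulas of Siegel \cite{Si} and Rogers \cite{R} (cf.\ also
\cite[p.\ 159, (3), (4)]{Sch59}) may be stated as follows. For non-negative Borel
functions $\varphi$,
\begin{align}\label{SIEGEL}
\int_{X_n}\sum_{\substack{\vecv\in L^*\\ \text{primitive}}}
\varphi(\vecv)\,d\mu_n(L)
&=\frac1{\zeta(n)}\int_{\R^n}\varphi(\vecv)\,d\vecv&&(n\geq2),
\\\label{ROGERS}
\int_{X_n}\sum_{\substack{\vecv,\vecw\in L^*\\ \text{lin.\ indep.}}}
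\varphi(\vecv,\vecw)\,d\mu_n(L)
&=\int_{\R^n}\int_{\R^n}\varphi(\vecv,\vecw)\,d\vecw\,d\vecv&&(n\geq3).
\end{align}
For $n=2$ we use instead of \eqref{ROGERS} the fact that, for $L\in X_2$ and
linearly independent $\vecv,\vecw\in L^*$,
\begin{align}\label{PLANE}
\ell(\vecv)\ell(\vecw)\geq2/V.
\end{align}
Indeed, the parallelogram with vertices $\pm\vecv/\ell(\vecv)$,
$\pm\vecw/\ell(\vecw)$ lies in $\{\ell\leq1\}$ and has area at least
$2/(\ell(\vecv)\ell(\vecw))$.

\subsection{Two vectors in the dual lattice}

The first inequality in the next lemma is a form of Khinchine's flatness theorem.
We obtain both inequalities from a well-known way of proving that theorem, namely
successive rounding in a Korkine--Zolotarev basis; cf.\ Babai \cite{B}, Kannan
and Lov\'asz \cite{KL}, and Lov\'asz and Scarf \cite{LS}. The point is to leave
the first term of the sum $\sigma$ below unestimated.

\begin{lem}\label{KEYLEM}
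Let $L\subset\R^n$ be a lattice of any covolume with $K+L\neq\R^n$. Then there
are linearly independent $\vecv,\vecw\in L^*$, with $\vecv$ primitive, such that
\begin{align}\label{KEYRES}
\ell(\vecv)<2^n\qquad\text{and}\qquad(\ell(\vecv)-1)\,\ell(\vecw)<4^n.
\end{align}
\end{lem}

\begin{proof}
We measure distances in the norm $\ell$. Put $E_0=\{\bn\}$. For $j=1,\ldots,n$
choose $\vecb_j\in L^*\setminus E_{j-1}$ with $h_j:=\dist(\vecb_j,E_{j-1})$
minimal, and put $E_j=E_{j-1}+\R\vecb_j$. The image of $L^*$ in $\R^n/E_{j-1}$
is a lattice in which $\vecb_j$ gives a shortest nonzero, hence primitive,
vector. Therefore $\vecb_1,\ldots,\vecb_n$ is a basis of $L^*$.

When choosing $\vecb_{j+1}$ we are free to add an integer multiple of $\vecb_j$,
so we may arrange that a point of $E_j$ nearest to $\vecb_{j+1}$ lies in
$[-\frac12,\frac12]\vecb_j+E_{j-1}$. Then
\begin{align*}
h_j\leq\dist(\vecb_{j+1},E_{j-1})\leq h_{j+1}+\tfrac12h_j.
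\end{align*}
Hence $h_j\leq2h_{j+1}$, and taking $j=1$ we also get $\ell(\vecb_2)\leq2h_2$.

By the Hahn--Banach theorem there is $\vecu_j\in K-K$ orthogonal to $E_{j-1}$
with $\vecb_j\cdot\vecu_j=h_j$. The matrix $(\vecb_i\cdot\vecu_j/h_j)$ is
triangular with unit diagonal. So for any $\vecx\in\R^n$ we can choose
$t_1,\ldots,t_n\in[0,1)$, one after the other, to make
$\vecb_i\cdot(\vecx-\sum_jt_j\vecu_j/h_j)$ an integer for every $i$. In other
words,
\begin{align*}
L+\sum_{j=1}^nh_j^{-1}[\bn,\vecu_j]=\R^n.
\end{align*}
Each segment $[\bn,\vecu_j]$ has a translate inside $K$. By convexity it follows
that $L+\sigma K=\R^n$, where $\sigma=\sum_jh_j^{-1}$, and thus $\sigma>1$. Take
$\vecv=\vecb_1$ and $\vecw=\vecb_2$. Since $h_1=\ell(\vecv)$ and
$h_j\leq2h_{j+1}$,
\begin{align*}
1<\sigma<\frac{2^n}{\ell(\vecv)}\qquad\text{and}\qquad
1<\sigma<\frac1{h_1}+\frac{2^{n-1}}{h_2}
\leq\frac1{\ell(\vecv)}+\frac{2^n}{\ell(\vecw)}.
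\end{align*}
These give $\ell(\vecv)<2^n$ and
$(\ell(\vecv)-1)\ell(\vecw)<2^n\ell(\vecv)<4^n$.
\end{proof}

\subsection{The main estimate}

We now show that for every convex body $K$,
\begin{align}\label{GENERAL}
p(K)=\frac V{2\zeta(n)}+O\bigl(V^{\frac n{n-1}}\bigr).
\end{align}
Put $\ve=32V^{1/(n-1)}$. We may assume $\ve<1$, and so $V<\frac12$, since
\eqref{GENERAL} is trivial for $V\gg1$.

For the upper bound, let $L\in X_n$ satisfy $K+L\neq\R^n$, take $\vecv,\vecw$
from Lemma \ref{KEYLEM}, and write $t=t(\vecv)=\ell(\vecv)-1$. If $t\leq\ve$ then
$L^*$ has the two primitive vectors $\pm\vecv$ in $\{\ell\leq1+\ve\}$. By
\eqref{SIEGEL}, the set of such $L$ has measure at most
\begin{align}\label{CASE1}
\frac{(1+\ve)^nV}{2\zeta(n)}=\frac V{2\zeta(n)}+O\bigl(V^{\frac n{n-1}}\bigr).
\end{align}

Suppose instead that $t>\ve$. If $n=2$ then \eqref{KEYRES} gives
$\ell(\vecv)\ell(\vecw)<64/\ve=2/V$, which is impossible by \eqref{PLANE}. If
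$n\geq3$, define $\varphi$ on $\R^n\times\R^n$ by
\begin{align*}
\varphi(\vecx,\vecy)=\begin{cases}
t(\vecx)&\text{if }\:\ve<t(\vecx)<2^n\:\text{ and }\:\ell(\vecy)<5^n/t(\vecx),\\
0&\text{otherwise.}
\end{cases}
\end{align*}
For each integer $k\in[0,1/t]$ we have
$\ell(\vecw+k\vecv)<(4^n+2^n)/t<5^n/t$, and so $\varphi(\vecv,\vecw+k\vecv)=t$.
There are more than $1/t$ such integers, so the sum in \eqref{ROGERS} exceeds $1$
for our lattice $L$. Hence the set of such $L$ has measure at most
\begin{align}\label{CASE2}
\iint\varphi
=\int_\ve^{2^n}t\cdot\Bigl(\frac{5^n}t\Bigr)^nV\cdot n(1+t)^{n-1}V\,dt
\ll V^2\ve^{2-n}\ll V^{\frac n{n-1}}.
\end{align}
Together, \eqref{CASE1} and \eqref{CASE2} give the upper bound in
\eqref{GENERAL}.

For the lower bound we use inclusion--exclusion, in the manner of Kleinbock and
Margulis \cite[Sec.\ 7]{KM}.

\begin{lem}\label{HITLEM}
Assume $V<\frac12$, and let $S=-S$ be a Borel subset of $\{\ell\leq2\}$. Then the
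probability that $L^*$ has a primitive vector in $S$ is at least
\begin{align*}
\frac{\vol(S)}{2\zeta(n)}-O(V^2),
\end{align*}
where the error term may be omitted if $n=2$.
\end{lem}

\begin{proof}
Let $N$ be the number of pairs $\pm\vecv$ of primitive vectors of $L^*$ in $S$.
The indicator function of $N\geq1$ is at least $N-\binom N2$, and $N$ has mean
$\vol(S)/(2\zeta(n))$ by \eqref{SIEGEL}. Vectors from different pairs are
linearly independent. Hence $\binom N2$ has mean at most $\vol(S)^2\ll V^2$ if
$n\geq3$, by \eqref{ROGERS}, and vanishes identically if $n=2$, by \eqref{PLANE}.
\end{proof}

If $\vecv\in L^*$ and $0<\ell(\vecv)<1$, then
$\vecv\cdot(K+L)\subset\vecv\cdot K+\Z\neq\R$, so that $K+L\neq\R^n$. Thus Lemma
\ref{HITLEM} with $S=\{\ell<1\}$ completes the proof of \eqref{GENERAL}.

\subsection{The constant for the simplex}\label{CONSTSEC}

For the rest of Section \ref{MAINSEC} let $K=R\Delta$. With the convention
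$v_0=0$ we have
\begin{align*}
\ell(\vecv)=R\bigl(\max(v_0,\ldots,v_n)-\min(v_0,\ldots,v_n)\bigr).
\end{align*}
Up to a null set, $\{\ell\leq1\}$ splits into $n+1$ parts according to which
$v_i$ is smallest, and the unimodular map $\vecv\mapsto(v_j-v_i)_{j\neq i}$
carries the $i$th part onto the cube $[0,R^{-1}]^n$. Hence $V=dR^{-n}$. Since
$\Psi_d(R)=p(K)$ and $\frac{n^2}{n-1}=d+\frac1{d-2}$, formula \eqref{GENERAL}
becomes \eqref{MAINRES1}.

\subsection{Sharpness of the error term}

To prove \eqref{MAINRES2} we apply Lemma \ref{HITLEM} to a slightly larger set.
Let $R$ be large, and put
\begin{align}
\delta=(4R)^{-\frac n{n-1}},\qquad
Q=\Bigl[\frac1{2R},\frac{1+\delta}R\Bigr]^n.
\end{align}
The following is a variant of the volume comparison in \cite[Lemma 7]{S}.

\begin{lem}\label{CORNERLEM}
If $L\in X_n$ and $L^*$ contains a vector $\vecv\in Q$, then $K+L\neq\R^n$.
\end{lem}

\begin{proof}
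The set $U=\{\vecx\col\vecv\cdot\vecx\in(\delta,2\delta)+\Z\}$ is $L$-periodic.
Its image in $\R^n/L$ has volume $\delta$, because $\vecx\mapsto\vecv\cdot\vecx$
is a homomorphism of $\R^n/L$ onto $\R/\Z$. On $K$ we have
$\vecv\cdot\vecx\leq1+\delta$. Hence every $\vecx\in K\cap U$ satisfies
$\vecv\cdot\vecx<2\delta$, and therefore lies in $4R\delta\Delta$. Thus
$\vol(K\cap U)\leq(4R\delta)^n/n!=\delta/n!<\delta$, and $K+L$ cannot contain
$U$.
\end{proof}

Let $S=\{\ell<1\}\cup Q\cup(-Q)$. We have seen that $K+L\neq\R^n$ whenever $L^*$
has a nonzero vector in $S$. On $Q$ we have $\ell(\vecv)=R\max_jv_j\leq2$, and so
\begin{align*}
\vol(S)-V=2R^{-n}\bigl((\tfrac12+\delta)^n-(\tfrac12)^n\bigr)
\gg\delta R^{-n}\gg R^{-\frac{n^2}{n-1}}.
\end{align*}
The error term in Lemma \ref{HITLEM} is absent for $n=2$, and for $n\geq3$ it is
$O(R^{-2n})=o(R^{-n^2/(n-1)})$. Hence that lemma gives \eqref{MAINRES2}, and
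Theorem \ref{MAINTHM} is proved.
\hfill$\square$

\begin{remark}
The estimate \eqref{GENERAL} is uniform over all convex bodies. For the
cross-polytope $K=\{\vecx\col\sum_j|x_j|\leq R\}$ we have
$\ell(\vecv)=2R\max_j|v_j|$ and $V=R^{-n}$, and we recover the tail formula of
Marklof and Str\"ombergsson \cite{MS} for the diameter of a random circulant
graph.
\end{remark}

\section{A uniform bound on $P_d(T,R)$}\label{UNIFSEC}

Here we prove Theorem \ref{UNIFTHM}. Write $\veca'=(a_1,\ldots,a_n)$ and
$\vece=(1,\ldots,1)\in\R^n$. We combine the first inequality of Lemma
\ref{KEYLEM} with one half of Kannan's description of $f(\veca)$ as a covering
radius (\cite[Thm.\ 2.5]{K}), whose short proof we include.

\begin{lem}\label{FROBLEM}
If $\veca\in\widehat\N^d$ and $0<F<f(\veca)$, then there are an integer
$k\in[0,a_d)$ and a nonzero vector $\vecv\in\Z^n+\frac k{a_d}\veca'$ with
$|v_j|<2^na_j/F$ for $j=1,\ldots,n$.
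\end{lem}

\begin{proof}
Take
\begin{align*}
K=\{\vecx\in\R_{\geq0}^n\col\veca'\cdot\vecx\leq F\},\qquad
L=\{\vecx\in\Z^n\col\veca'\cdot\vecx\equiv0\bmod a_d\},
\end{align*}
so that $L^*=\Z^n+\Z a_d^{-1}\veca'$. Choose $\vecy\in\Z^n$ with
$\veca'\cdot\vecy\equiv f(\veca)\bmod a_d$, and $\tau>0$ with
$F+\tau\veca'\cdot\vece<f(\veca)$. If $\vecy-\tau\vece$ were in $K+L$, there
would be $\vecz\in\vecy+L$ with positive coordinates and
$\veca'\cdot\vecz<f(\veca)$. Then $f(\veca)-\veca'\cdot\vecz$ would be a positive
multiple of $a_d$, contrary to the definition of $f(\veca)$. Hence
$K+L\neq\R^n$, and Lemma \ref{KEYLEM} provides a nonzero $\vecv\in L^*$ with
$\ell(\vecv)<2^n$. Finally $|v_j|F/a_j\leq\ell(\vecv)$, since $K$ has an edge of
length $F/a_j$ along the $j$th axis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{UNIFTHM}]
Since $\scrD$ contains a ball and primitive vectors have positive density,
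$\#(\widehat\N^d\cap T\scrD)\gg_{d,\scrD}T^d$ whenever this number is nonzero. As
$\scrD$ is also bounded, it suffices to show, for $T\geq1$ and $R>0$, that
\begin{align}\label{COUNT}
\#\bigl\{\veca\in\widehat\N^d\cap[1,T]^d\col
f(\veca)>R(a_1\cdots a_d)^{1/n}\bigr\}\ll_dT^dR^{-n}.
\end{align}
By symmetry we may assume that $a_d$ is the smallest coordinate. Fix powers of
two $A_1,\ldots,A_d$ with $1\leq A_d\leq A_j\leq T$, and consider those $\veca$
in \eqref{COUNT} which satisfy $A_j\leq a_j<2A_j$ for all $j$. Lemma
\ref{FROBLEM} applies to each of them with $F=R(A_1\cdots A_d)^{1/n}$. Put
$\theta=2^nT/F$.

There are at most $2A_d^2$ possibilities for the pair $(a_d,k)$. Fix one, and
write $k/a_d=b/q$ in lowest terms, with $q\geq1$. Then $\vecr=q\vecv$ satisfies
\begin{align*}
\vecr\in\Z^n\setminus\{\bn\},\qquad\max_j|r_j|<q\theta,\qquad
\vecr\equiv b\veca'\bmod q.
\end{align*}
At most $(3q\theta)^n$ vectors $\vecr$ meet the first two conditions; note that
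there are none unless $q\theta>1$. Each of them determines $\veca'$ modulo $q$.
Since $q\leq a_d<2A_j$, this leaves at most $\lceil A_j/q\rceil\leq2A_j/q$ values
for each of the coordinates $a_j$ of $\veca'$. The powers of $q$ cancel, and the
number of $\veca$ under consideration is at most
\begin{align*}
2A_d^2\,(6\theta)^nA_1\cdots A_n\ll_dA_dT^nR^{-n}.
\end{align*}

It remains to sum over $A_1,\ldots,A_d$. If $2^{-i-1}T<A_d\leq2^{-i}T$, there are
$i+1$ choices for each of $A_1,\ldots,A_n$. Hence the left hand side of
\eqref{COUNT} is
\[
\ll_dT^{n+1}R^{-n}\sum_{i=0}^\infty(i+1)^n2^{-i}\ll_dT^dR^{-n}.\qedhere
\]
\end{proof}

\end{document}
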